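\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Perfect 16-QAM sequences of unbounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic sequence is perfect if it is orthogonal to all of its nontrivial cyclic shifts. Over the 16-QAM constellation, such sequences have been known for the lengths $2$, $4$, $8$ and $16$. We prove that they exist for the lengths $2(q+1)$, $4(q+1)$ and $8(q+1)$, where $q$ is any prime power congruent to $1$ modulo $4$. The sequences are explicit, and those of length $4(q+1)$ have peak-to-average power ratio at most $\frac54(1+\frac1q)$. We also show that for each $\varepsilon>0$, one fixed square QAM constellation carries arbitrarily long perfect sequences for which this ratio is below $1+\varepsilon$.
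\end{abstract}

\section{Introduction}

Perfect sequences, i.e., periodic sequences whose out-of-phase autocorrelations all vanish, are basic tools in synchronization, channel estimation and radar; see the survey \cite{Sch}. The sequences of Frank \cite{FZ} and Chu \cite{Chu} can be arbitrarily long, but their alphabets grow with the length. For the fixed alphabets used in digital modulation, the known examples are very short. The binary case is the circulant Hadamard conjecture, according to which the length is at most $4$; a proof was recently given in the preprint \cite{OAI}. In the quaternary case no length beyond $16$ is known, and none is expected \cite{ADM}.

The next square constellation in quadrature amplitude modulation (QAM) is 16-QAM, the set of numbers $a+bi$ with $a,b\in\{\pm1,\pm3\}$. Bozta\c{s} and Parampalli \cite{BP} constructed nearly perfect sequences, and in some cases perfect ones, over QAM alphabets enlarged by the symbol $0$. For 16-QAM itself, Zeng, Zeng, Zhang and Xuan \cite{Z1} found perfect sequences of lengths $2$, $4$, $8$ and $16$. Their method starts from a perfect quaternary sequence of the same length, and therefore stops at $16$. The long 16-QAM sequences in \cite{Z2,Z3,ZQ} have some nonzero out-of-phase autocorrelations. To the best of our knowledge, it has remained open whether 16-QAM, or any other fixed square QAM constellation, admits perfect sequences of unbounded length.

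In this paper we answer this question affirmatively. For every prime power $q\equiv1\pmod4$ we construct perfect 16-QAM sequences of the lengths
\[
2(q+1),\qquad 4(q+1),\qquad 8(q+1).
\]
The first new lengths are $12, 20, 24, 28, 36, 40$, and the ratio between consecutive lengths tends to $1$. The sequences avoid the four corners of the constellation, and those of length $2(q+1)$ use at most six of its points. For the length $4(q+1)$ the peak-to-average power ratio is at most $\frac54(1+\frac1q)$, compared with $\frac95$ for uniformly distributed 16-QAM symbols. With a larger constellation, still independent of the length, the ratio can be brought as close to $1$ as desired.

Section \ref{s2} fixes the notation and recalls a classical family of perfect sequences. In Section \ref{s3} we give a matrix condition under which two short filters extend a perfect sequence to a longer one. The 16-QAM sequences are constructed in Section \ref{s4}, see Theorem \ref{main}, and larger constellations are treated in Section \ref{s5}.

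A few words about the method are in order. The proofs are elementary, and the input from finite fields is not new. It is the pair of symmetric circulant matrices of Goethals and Seidel \cite{GS} and Turyn \cite{Tu}, which is closely related to the perfect sequences of Lee \cite{Lee}. This pair yields a perfect sequence with all entries in $\{\pm1\pm i\}$, except for one entry $\pm1$. The exceptional entry cannot be repaired by scaling, because no two points of a square QAM constellation have moduli in the ratio $\sqrt2$. Our contribution is to pass the real and the imaginary part through different filters. The two filters differ by a factor $\pm i$ at each frequency, so perfection is preserved. At the same time, all coefficients of one filter are divisible by $1+i$ and no coefficient of the other is, so the exceptional entry becomes invisible modulo $1+i$.

Character sequences of this kind have previously been used to obtain perfect polyphase sequences with a few zero entries \cite{Kr}, and perfect sequences of unbounded length over the basic quaternions \cite{BH}. The related problem of finding families of QAM sequences with low correlation is studied in \cite{AK}. Our method does not reach lengths congruent to $2$ modulo $4$, or real alphabets such as $\{\pm1,\pm3\}$; the reasons are given at the end of Section \ref{s3}.

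\section{Preliminaries on perfect sequences}\label{s2}

A sequence of length $N$ is a function $f:\Z_N\to\C$. Its \emph{autocorrelation} and its \emph{energy} are
\[
R_f(\tau):=\sum_{k\in\Z_N}f(k+\tau)\overline{f(k)},\qquad E(f):=R_f(0).
\]
A nonzero sequence is \emph{perfect} if $R_f(\tau)=0$ for all $\tau\in\Z_N\setminus\{0\}$. Its \emph{peak-to-average power ratio} is
\[
\rho(f):=\frac{N\max_k|f(k)|^2}{E(f)}.
\]
Let $\mu_N$ denote the group of complex $N$th roots of unity. We write the Fourier transform as
\[
\widehat f(z):=\sum_{k=0}^{N-1}f(k)z^k,\qquad z\in\mu_N.
\]
For sequences $f$ and $g$ of coprime lengths $m$ and $n$, the sequence $f\otimes g$ of length $mn$ is given by
\[
(f\otimes g)(k):=f(k\bmod m)\,g(k\bmod n).
\]
The following facts are standard.

\begin{lemma}\label{basic}
Let $f$ and $g$ be sequences of coprime lengths $m$ and $n$.
\begin{itemize}
\item[\rm(i)] The sequence $f$ is perfect if and only if $|\widehat f|^2$ is a positive constant on $\mu_m$. The constant is then $E(f)$.
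\item[\rm(ii)] If $f$ is perfect, then $\overline f$ is perfect with the same energy.
\item[\rm(iii)] Each element of $\mu_{mn}$ has a unique representation $z_1z_2$ with $z_1\in\mu_m$, $z_2\in\mu_n$, and
\[
\widehat{f\otimes g}(z_1z_2)=\widehat f(z_1)\,\widehat g(z_2).
\]
In particular, if $f$ and $g$ are perfect, then $f\otimes g$ is perfect with energy $E(f)E(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|\widehat f(z)|^2=\sum_\tau R_f(\tau)z^\tau$, part (i) follows by Fourier inversion. Part (ii) holds because $R_{\overline f}=\overline{R_f}$. Part (iii) follows from the Chinese remainder theorem and (i).
\end{proof}

For an even integer $L\ge2$, the square QAM constellation with $L^2$ points is
\[
\mathcal Q_L:=\{a+bi \mid a,b \text{ odd integers},\ |a|,|b|\le L-1\}.
\]
Thus 16-QAM is $\mathcal Q_4$. It is convenient to remove a factor $1+i$. We call a Gaussian integer $\alpha=a+bi$ \emph{even} if it is divisible by $1+i$, and \emph{odd} otherwise. Equivalently, $\alpha$ is odd if $a+b$ is odd, or if $|\alpha|^2$ is odd. As $\Z[i]/(1+i)$ has two elements, the usual rules of parity apply. From $(1+i)(a+bi)=(a-b)+(a+b)i$ we obtain $\mathcal Q_L=(1+i)\mathcal A_L$, where
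\begin{equation}\label{AL}
\mathcal A_L:=\{a+bi\in\Z[i] \mid a+b \text{ odd},\ |a|+|b|\le L-1\}.
\end{equation}
Multiplication by $1+i$ changes neither perfection nor the ratio $\rho$, so we may work with $\mathcal A_L$. The set $\mathcal A_4$ consists of the Gaussian integers of squared modulus $1$, $5$ or $9$; those of squared modulus $9$ correspond to the corners of $\mathcal Q_4$.

The next result is a reformulation of the construction in \cite{GS,Tu}. We include the short proof.

\begin{lemma}\label{seed}
Let $q\equiv1\pmod4$ be a prime power, and put $n:=(q+1)/2$. There is a perfect sequence $\phi$ of length $n$ and energy $q$ such that
\begin{equation}\label{values}
\phi(0)\in\{\pm1\},\qquad \phi(j)\in\{\pm1\pm i\}\ \text{ for } j\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Note that $n$ is odd. Let $\gamma$ generate $\F_{q^2}^*$, so that $\gamma^{2n}$ generates $\F_q^*$. Put
\[
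\omega:=\gamma^{2(q-1)},\qquad \theta:=\gamma^n.
\]
The element $\omega$ has order $n$. We have $2(q-1)\equiv-4\pmod{2n}$, and as $j$ runs through $\Z_n$, the numbers $-4j$ and $n-4j$ run through the even and the odd residues modulo $2n$, respectively. Hence the $2n$ elements
\begin{equation}\label{reps}
\omega^j,\quad \theta\omega^j,\qquad j\in\Z_n,
\end{equation}
represent each coset of $\F_q^*$ in $\F_{q^2}^*$ exactly once.

Let $\Tr\xi:=\xi+\xi^q$ be the trace from $\F_{q^2}$ onto $\F_q$, and let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. Define
\[
y(j):=\chi(\Tr\omega^j),\qquad x(j):=\chi(\Tr(\theta\omega^j)),\qquad \phi:=y+ix.
\]
Since $\theta^{q-1}=\gamma^{(q^2-1)/2}=-1$, the kernel of the trace is the line $\F_q\theta$. The only element in \eqref{reps} on this line is $\theta$. Therefore $x(0)=0$, while all other values of $x$ and $y$ are $\pm1$. This proves \eqref{values}, and gives $E(\phi)=2n-1=q$.

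Next, $\omega^q=\omega^{-1}$, $\theta^q=-\theta$ and $\Tr\xi^q=\Tr\xi$. It follows that $\Tr\omega^{-j}=\Tr\omega^j$ and $\Tr(\theta\omega^{-j})=-\Tr(\theta\omega^j)$. As $\chi(-1)=1$, we get $y(-j)=y(j)$ and $x(-j)=x(j)$. The substitution $j\mapsto-j-\tau$ now shows that
\[
\sum_jx(j+\tau)y(j)=\sum_jx(j)y(j+\tau),
\]
and consequently $R_\phi=R_x+R_y$.

Finally, let $\tau\in\Z_n\setminus\{0\}$. Then $\omega^\tau\notin\F_q$, so $\xi$ and $\omega^\tau\xi$ both lie in $\F_q\theta$ only if $\xi=0$. The $\F_q$-linear map $\xi\mapsto(\Tr(\omega^\tau\xi),\Tr\xi)$ is therefore a bijection from $\F_{q^2}$ to $\F_q\times\F_q$, and
\[
\sum_{\xi\in\F_{q^2}^*}\chi(\Tr(\omega^\tau\xi))\,\chi(\Tr\xi)=\Big(\sum_{a\in\F_q}\chi(a)\Big)^2=0.
\]
The summand is constant on the cosets of $\F_q^*$. Using the representatives \eqref{reps}, we see that the left-hand side equals $(q-1)(R_y(\tau)+R_x(\tau))$. Thus $R_\phi(\tau)=0$.
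\end{proof}

\section{An extension principle for perfect sequences}\label{s3}

All constructions in the paper have the same form, so we first collect their common ingredients.

\medskip\noindent{\bf General setup:} Let $m$ and $n$ be coprime positive integers. Let $\phi=y+ix$ be a perfect sequence of length $n$, with real part $y$ and imaginary part $x$. Given two sequences $u,v$ of length $m$, called the \emph{filters}, define a sequence of length $mn$ by
\begin{equation}\label{s}
s:=v\otimes y+u\otimes x.
\end{equation}
We seek filters, independent of $\phi$, for which $s$ is perfect and takes its values in a prescribed set $\mathcal A_L$.

\medskip
Perfection will be governed by the real matrices
\[
P(z):=\begin{pmatrix}\re\widehat v(z)&\re\widehat u(z)\\ \im\widehat v(z)&\im\widehat u(z)\end{pmatrix},\qquad z\in\mu_m.
\]
We require that for some $w>0$,
\begin{equation}\label{cond}
P(z)^TP(z)=wI_2,\qquad z\in\mu_m.
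\end{equation}
Conditions of this type are familiar from paraunitary filter banks \cite{Va}. In the present case there is a simple scalar version.

\begin{lemma}\label{scalar}
The condition \eqref{cond} holds if and only if for every $z\in\mu_m$,
\begin{equation}\label{cond2}
|\widehat v(z)|^2=w\qquad\text{and}\qquad \widehat u(z)=\pm i\,\widehat v(z),
\end{equation}
where the sign may depend on $z$.
\end{lemma}

\begin{proof}
The columns of $P(z)$ are $\widehat v(z)$ and $\widehat u(z)$, viewed as vectors in the plane. Both conditions say that these vectors are perpendicular and have squared length $w$.
\end{proof}

We can now prove the extension principle.

\begin{thm}\label{ext}
In the general setup, assume that the filters satisfy \eqref{cond}. Then the sequence $s$ in \eqref{s} is perfect, and $E(s)=wE(\phi)$.
\end{thm}

\begin{proof}
Let $z_1\in\mu_m$ and $z_2\in\mu_n$. By Lemma \ref{basic}(iii) and Lemma \ref{scalar},
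\[
\widehat s(z_1z_2)=\widehat v(z_1)\widehat y(z_2)+\widehat u(z_1)\widehat x(z_2)
=\widehat v(z_1)\big(\widehat y(z_2)\pm i\,\widehat x(z_2)\big).
\]
Depending on the sign, the last factor is the Fourier transform of $\phi$ or of $\overline\phi$ at $z_2$. In either case its squared modulus is $E(\phi)$, by Lemma \ref{basic}(i) and (ii). Hence $|\widehat s|^2=wE(\phi)$ on $\mu_{mn}$, and the result follows from Lemma \ref{basic}(i).
\end{proof}

For the sequences in Lemma \ref{seed}, the alphabet of $s$ can be read off from the filters alone.

\begin{cor}\label{qam}
Let $u,v$ be filters of length $m$ satisfying \eqref{cond}. Assume that for all $t\in\Z_m$, the three numbers
\begin{equation}\label{three}
v(t),\qquad v(t)+u(t),\qquad v(t)-u(t)
\end{equation}
belong to $\mathcal A_L$ and have squared modulus at most $B$. Let $q\equiv1\pmod4$ be a prime power such that $n=(q+1)/2$ is coprime to $m$, and take $\phi$ as in Lemma \ref{seed}. Then $(1+i)s$ is a perfect sequence of length $mn$ with values in $\mathcal Q_L$, and
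\begin{equation}\label{papr}
\rho\big((1+i)s\big)\le\frac{mB}{2w}\Big(1+\frac1q\Big).
\end{equation}
\end{cor}

\begin{proof}
By \eqref{values} we have $y(j)\in\{\pm1\}$ and $x(j)\in\{0,\pm1\}$ for all $j$. Every value of $s$ is therefore, up to sign, one of the numbers \eqref{three}, and so it lies in $\mathcal A_L$. By Theorem \ref{ext}, $s$ is perfect with energy $wq$. Thus $\rho(s)\le mnB/(wq)$, which is \eqref{papr}.
\end{proof}

The hypotheses of Corollary \ref{qam} imply that all values of $v$ are odd and all values of $u$ are even. This excludes the obvious solutions $u=\pm iv$ of \eqref{cond2}, so the sign in \eqref{cond2} has to vary with $z$. It also restricts the length of the filters.

\begin{prop}\label{nec}
Assume that the filters $u,v:\Z_m\to\Z[i]$ satisfy \eqref{cond}, that all values of $v$ are odd, and that all values of $u$ are even. Then $m$ is divisible by $4$.
\end{prop}

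\begin{proof}
The number $\widehat u(1)$ is even, and by \eqref{cond2} so is $\widehat v(1)$. Since $\widehat v(1)$ is a sum of $m$ odd terms, $m$ is even. Let $V_0$ and $V_1$ be the sums of $v(t)$ over the even and the odd indices $t$, respectively, and let $U_0$ be the sum of $u(t)$ over the even indices. By \eqref{cond2},
\[
2U_0=\widehat u(1)+\widehat u(-1)=\pm i(V_0+V_1)\pm i(V_0-V_1)
\]
for some choice of the two signs. Hence $U_0\in\{\pm iV_0,\pm iV_1\}$. As $U_0$ is even, one of $V_0,V_1$ is even. Each of these is a sum of $m/2$ odd terms, so $m/2$ is even.
\end{proof}

We will see in Proposition \ref{allm} that every multiple of $4$ does occur. Note also that \eqref{cond2} fails at $z=1$ whenever both filters are real. The method therefore gives no information about real alphabets such as $\{\pm1,\pm3\}$.

\section{Sequences over 16-QAM}\label{s4}

We now exhibit filters of lengths $4$, $8$ and $16$ to which Corollary \ref{qam} applies with $L=4$. In each case we verify \eqref{cond2} separately on the cosets of $\mu_4$ in $\mu_m$, i.e., for each value of $z^4$. Consider the following pairs, listed in the order $t=0,\dots,m-1$:
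\begin{align}
m=4:\quad & v=(-1,1,1,1),\qquad u=(2i,0,0,0);\label{f4}\\[4pt]
m=8:\quad & v=(-1,\ 1,\ 1+2i,\ 1,\ -1,\ 1,\ 1-2i,\ 1),\notag\\
& u=(2i,\ 1+i,\ 0,\ -1+i,\ -2i,\ 1+i,\ 0,\ -1+i);\label{f8}\\[4pt]
m=16:\quad & v=(1,1,1,1,\ \ 1,-1,-i,i,\ \ 1,1,-1,-1,\ \ 1,-1,i,-i),\notag\\
& u=(0,0,2i,-1+i,\ \ 0,0,1+i,0,\notag\\
& \qquad\ \ 0,0,0,-1-i,\ \ 0,0,-1+i,2).\label{f16}
\end{align}
The filter $v$ in \eqref{f4} is the perfect binary sequence of length $4$, and the filter $v$ in \eqref{f16} is a variant of the Frank sequence \cite{FZ}.

\begin{lemma}\label{filters}
The pairs \eqref{f4}, \eqref{f8} and \eqref{f16} satisfy \eqref{cond} with $w=4$, $w=16$ and $w=16$, respectively. In each case, all the numbers \eqref{three} are Gaussian integers of squared modulus $1$ or $5$.
\end{lemma}

\begin{proof}
Put $h(z):=-1+z+z^2+z^3$. Then $h(1)=2$, and $h(z)=-2$ at the other three points of $\mu_4$. For $m=4$ we have $\widehat v=h=\pm2$ and $\widehat u=2i$, so \eqref{cond2} holds with $w=4$.

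For $m=8$ we can write
\begin{align*}
\widehat v(z)&=(1+z^4)\,h(z)+2iz^2(1-z^4),\\
\widehat u(z)&=i(1+z^4)\big((1-i)z+(1+i)z^3\big)+2i(1-z^4).
\end{align*}
If $z^4=1$, then $\widehat v(z)=2h(z)=\pm4$. Also $z^3=\overline z$, so $\widehat u(z)=4i\re((1-i)z)=\pm4i$. If $z^4=-1$, then $z^2=\pm i$, so $\widehat v(z)=4iz^2=\mp4$ and $\widehat u(z)=4i$. Thus \eqref{cond2} holds with $w=16$.

For $m=16$ and $c\in\mu_4$, let $e_c(z):=\sum_{l=0}^3(\overline c\,z^4)^l$. On $\mu_{16}$, this function equals $4$ where $z^4=c$ and vanishes elsewhere. Comparison of coefficients shows that
\begin{align*}
\widehat v(z)&=e_1(z)+z\,e_{-1}(z)+z^2e_i(z)+z^3e_{-i}(z),\\
\widehat u(z)&=iz^2e_1(z)-z^3e_{-1}(z)+iz^2e_i(z)+iz^3e_{-i}(z).
\end{align*}
Hence $|\widehat v(z)|=4$ on $\mu_{16}$, and
\[
\frac{\widehat u(z)}{\widehat v(z)}=
\begin{cases}
iz^2, &\text{if } z^4=1,\\
-z^2, &\text{if } z^4=-1,\\
i, &\text{if } z^4=\pm i.
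\end{cases}
\]
Each of these values is $\pm i$, so \eqref{cond2} holds with $w=16$.

It remains to check the moduli. Inspection of \eqref{f4}--\eqref{f16} shows that every index $t$ is of one of two types. Either $u(t)=0$ and $|v(t)|^2\in\{1,5\}$, or $|v(t)|=1$ and $u(t)/v(t)\in\{\pm1\pm i,\ \pm2i\}$. Since $|1\pm\beta|^2\in\{1,5\}$ for all $\beta$ in the latter set, the claim follows.
\end{proof}

This leads to our main result.

\begin{thm}\label{main}
Let $q\equiv1\pmod4$ be a prime power. There exist perfect 16-QAM sequences of the lengths $2(q+1)$, $4(q+1)$ and $8(q+1)$, with the following additional properties:
\begin{itemize}
\item[\rm(i)] None of the sequences uses the corners $\pm3\pm3i$.
\item[\rm(ii)] The sequence of length $2(q+1)$ takes its values in
\[
\{\pm(1+i),\ \pm(3-i),\ \pm(1-3i)\}.
\]
\item[\rm(iii)] The sequence of length $4(q+1)$ has $\rho\le\frac54(1+\frac1q)$, and the other two have $\rho\le\frac52(1+\frac1q)$.
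\end{itemize}
\end{thm}

\begin{proof}
The number $n=(q+1)/2$ is odd, and hence coprime to $m=4,8,16$. By Lemma \ref{filters}, Corollary \ref{qam} applies to all three pairs of filters, with $L=4$ and $B=5$. This proves the existence, and (iii) follows from \eqref{papr}. The values of $(1+i)s$ have squared modulus at most $10$, which gives (i). For the pair \eqref{f4}, the values of $s$ lie in $\{\pm1,\ \pm1\pm2i\}$, and multiplication by $1+i$ gives (ii).
\end{proof}

By the prime number theorem for the progression $1\bmod 4$, the ratio between consecutive lengths in Theorem \ref{main} tends to $1$. In particular, as $N\to\infty$ there are perfect 16-QAM sequences of length $(1+o(1))N$ with $\rho\le\frac54+o(1)$.

\begin{ex}
For $q=5$, the sequence $\phi=(-1,\ 1+i,\ 1+i)$ has the properties in Lemma \ref{seed}: its Fourier transform takes the values $1+2i$, $-2-i$, $-2-i$. The filters \eqref{f4} yield
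\[
s=(1,\ 1,\ 1,\ -1,\ -1+2i,\ 1,\ -1,\ 1,\ -1+2i,\ -1,\ 1,\ 1),
\]
so $(1+i)s$ is a perfect 16-QAM sequence of length $12$. The filters \eqref{f8} yield
\begin{align*}
s=(&1,\ 2+i,\ 1+2i,\ -1,\ -1-2i,\ 2+i,\ -1+2i,\ i,\\
&{-1}+2i,\ -1,\ 1+2i,\ i,\ 1,\ 2+i,\ 1-2i,\ -1,\\
&{-1}+2i,\ 2+i,\ -1-2i,\ i,\ -1-2i,\ -1,\ 1-2i,\ i).
\end{align*}
Here $E(s)=80$, and $(1+i)s$ is a perfect 16-QAM sequence of length $24$ with $\rho=3/2$.
\end{ex}

\section{Sequences over larger constellations}\label{s5}

In this section we derive the filters from an arbitrary perfect sequence $g$, by reversing the sign of its Fourier transform at the single point $z=1$. This only subtracts a constant from the sequence, but the constant can change the parity of every entry.

\begin{lemma}\label{reflect}
Let $g:\Z_m\to\Z[i]$ be perfect, and assume that $c:=4\widehat g(1)/m$ is an odd Gaussian integer. Then the filters
\begin{equation}\label{refl}
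v(t):=2g(t)-c,\qquad u(t):=2i\,g(t),\qquad t\in\Z_m,
\end{equation}
satisfy \eqref{cond} with $w=4E(g)$. The numbers \eqref{three} are odd Gaussian integers of modulus at most $2\sqrt2\,|g(t)|+|c|$.
\end{lemma}

\begin{proof}
We have $\widehat u=2i\,\widehat g$ on $\mu_m$. Furthermore, $\widehat v(z)=2\widehat g(z)$ for $z\ne1$, while $\widehat v(1)=2\widehat g(1)-mc=-2\widehat g(1)$. Thus \eqref{cond2} holds with $w=4E(g)$. The numbers \eqref{three} are $2g(t)-c$ and $2(1\pm i)g(t)-c$, and the remaining claims follow.
\end{proof}

The simplest choice of $g$ shows that the condition in Proposition \ref{nec} is sharp.

\begin{prop}\label{allm}
Let $m$ be a positive multiple of $4$, and let $q\equiv1\pmod4$ be a prime power such that $(q+1)/2$ is coprime to $m$. Then there is a perfect sequence of length $m(q+1)/2$ with values in $\mathcal Q_m$.
\end{prop}

\begin{proof}
Apply Lemma \ref{reflect} to $g=(m/4,0,\dots,0)$, for which $c=1$. The numbers \eqref{three} are $-1$, $\frac m2-1$ and $\frac m2-1\pm\frac m2i$. By \eqref{AL} they belong to $\mathcal A_m$, so Corollary \ref{qam} applies.
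\end{proof}

The sequences in Proposition \ref{allm} have high peaks when $m$ is large. To keep the peaks low, we instead choose $g$ with most of its entries of nearly the same modulus. Such a sequence is provided by a second application of Lemma \ref{seed}.

\begin{thm}\label{flat}
Let $k\ge2$ be an integer, and put $L:=40k^4$. For infinitely many $N$ there is a perfect sequence of length $N$ with values in $\mathcal Q_L$ and
\[
\rho\le\Big(1+\frac2k\Big)^3.
\]
\end{thm}

\begin{proof}
Put $a:=k$, $b:=k+1$ and $D:=a^2+b^2$, and note that $D$ is odd. The sequence
\[
p:=(a^2,\ ab,\ b^2,\ -ab)
\]
satisfies $\widehat p(\pm1)=D$ and $\widehat p(\pm i)=(a\pm bi)^2$. It is therefore perfect with energy $D^2$.

Let $r$ be the power of $5$ with $k^2\le r<5k^2$. Let $\psi$ be the sequence of odd length $\ell:=(r+1)/2$ and energy $r$ given by Lemma \ref{seed}. Put $m:=4\ell$ and
\[
g:=\ell\,(p\otimes\psi).
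\]
By Lemma \ref{basic}(iii), $g$ is perfect with energy $\ell^2D^2r$. Its values are Gaussian integers of modulus at most $\sqrt2\,\ell b^2$. Moreover,
\[
c=\frac{4\widehat g(1)}m=D\,\widehat\psi(1)
\]
is a Gaussian integer with $|c|^2=D^2r$, so $c$ is odd. By Lemma \ref{reflect}, the filters \eqref{refl} satisfy \eqref{cond} with $w=4\ell^2D^2r$, and the numbers \eqref{three} are odd and have modulus at most
\[
M:=4\ell b^2+D\sqrt r.
\]
As $k\ge2$, we have $\ell\le\frac52k^2$, $b^2\le\frac94k^2$, $D\le\frac92k^2$ and $\sqrt r\le\frac{\sqrt5}2k^2$. Hence $M\le28k^4$. Each of the numbers $\alpha$ in \eqref{three} thus satisfies $|\re\alpha|+|\im\alpha|\le\sqrt2M<L$, and so belongs to $\mathcal A_L$.

By Dirichlet's theorem there are infinitely many primes $q\equiv1\pmod{4\ell}$. For such a prime, $n=(q+1)/2\equiv1\pmod{2\ell}$ is coprime to $m$, and $q>r$. Corollary \ref{qam}, with $B=M^2$, gives a perfect sequence of length $mn$ over $\mathcal Q_L$. Since $2\ell=r+1$, the bound \eqref{papr} becomes
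\[
\rho\le\frac{M^2}{2\ell D^2r}\Big(1+\frac1q\Big)
=\Big(\frac{2b^2}D+\frac{\sqrt r}{r+1}\Big)^2\Big(1+\frac1r\Big)\Big(1+\frac1q\Big).
\]
Finally, $2b^2/D=1+(2k+1)/(2k^2+2k+1)\le1+1/k$ and $\sqrt r/(r+1)\le1/k$. Using also $q>r\ge k^2$, we conclude that
\[
\rho\le\Big(1+\frac2k\Big)^2\Big(1+\frac1{k^2}\Big)^2\le\Big(1+\frac2k\Big)^3.\qedhere
\]
\end{proof}

\end{document}
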